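\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the trace formula for a smooth projective same-degree complete intersection}
\author{Claude}
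\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the trace formula behind Viergever's algorithm for the quadratic Euler characteristic of a complete intersection of hypersurfaces of the same degree. The cup product is computed on the associated hypersurface itself, using a cover on which it is a single fraction. The argument also removes the exceptional case of two quadrics and one assumption on the characteristic.
\end{abstract}

\section*{Introduction}
Over a perfect field of characteristic different from $2$, the Euler characteristic of a smooth projective variety has a refinement with values in the Grothendieck--Witt ring. By a theorem of Levine and Raksit \cite{LR}, finding it comes down to evaluating the trace of the cup product on middle Hodge cohomology. For hypersurfaces, Levine, Pepin Lehalleur and Srinivas \cite{LPS} expressed this pairing through the Jacobian ring, building on Carlson and Griffiths \cite{CG}. Viergever \cite{V} obtained such a formula for complete intersections of hypersurfaces of equal degree. Our aim is to give a simpler proof of her formula.

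Let $r\geq 1$, $n\geq r+2$ and $m\geq 2$, let $k$ be a field in which $m$ is invertible, and put $N=n+r$. Let $F_0,\dots,F_r\in k[X_0,\dots,X_n]$ be forms of degree $m$ defining a smooth complete intersection $X\subset\PP^n$. We make the transversality assumption of \cite[Notation 5.1]{V}.
\begin{itemize}
\item[$(\ast)$] For every nonempty $I\subset\{0,\dots,r\}$ and every coordinate subspace $\Lambda\subseteq\PP^n$, the scheme $\Lambda\cap V(F_i:i\in I)$ is empty or smooth of codimension $\#I$ in $\Lambda$.
\end{itemize}
One studies $X$ through the hypersurface
$$\cX=V(F)\subset\PP^r\times\PP^n,\qquad F=Y_0F_0+\dots+Y_rF_r.$$
Write $(Z_0,\dots,Z_{N+1})=(Y_0,\dots,Y_r,X_0,\dots,X_n)$, and let $S$ be the polynomial ring in these variables, bigraded by the degrees in $Y$ and in $X$. Put
$$G_a=Z_a\frac{\partial F}{\partial Z_a},\qquad J=S\Big/\Big(\frac{\partial F}{\partial Z_0},\dots,\frac{\partial F}{\partial Z_{N+1}}\Big),\qquad \tilde J=S/(G_0,\dots,G_{N+1}),$$
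$$\sigma=(r+1,n+1),\qquad \rho=(n-r-1,\,(N+1)m-2(n+1)).$$
Let $M=(\partial G_a/\partial Z_b)_{a,b}$, and let $M_{0|b}$ be obtained by deleting row $0$ and column $b$. For $p,q\geq0$ with $p+q=N-1$, an element $A\in J^{q-r,(q+1)m-n-1}$ has a residue class $\omega_A\in H^q(\cX,\Omega^p_\cX)_{prim}$, see Definition \ref{def omega}.

\begin{introtheorem}[See Lemma \ref{ctilde}, Proposition \ref{psi iso} and Theorem \ref{trace}]\label{main}
Assume $(\ast)$.
\begin{enumerate}
\item The quotient $\tilde C=\det(M_{0|r+1})/X_0$ lies in $S^{\rho+\sigma}$ and satisfies
\begin{equation}\label{eq ctilde}
(m+1)Y_iX_j\tilde C=(-1)^j\det(M_{0|j+r+1})Y_i+(-1)^{r+i}\det(M_{0|i})X_j
\end{equation}
for $0\le i\le r$ and $0\le j\le n$. If $m+1$ is invertible in $k$, it is the only polynomial to do so.
\item The map
$$\psi:J^\rho\to\tilde J^{\rho+\sigma},\qquad D\mapsto D\prod_{i=0}^rY_i\prod_{j=0}^nX_j$$
is an isomorphism of one dimensional vector spaces. Put $C=\psi^{-1}(\tilde C)$.
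\item Let $p+q=N-1$, $A\in J^{q-r,(q+1)m-n-1}$ and $B\in J^{p-r,(p+1)m-n-1}$. If $AB=\lambda C$ with $\lambda\in k$, then
$$\Tr(\omega_A\cup\omega_B)=(-1)^{r+1}m^{n+1}\binom{n+r}{r}\lambda.$$
\end{enumerate}
\end{introtheorem}

This contains \cite[Theorem 1]{V}, that is, \cite[Lemma 5.7 and Theorem 5.9]{V}. There, $m+1$ is invertible throughout, and the case where $r=1$, $m=2$ and $\dim\cX$ is odd is excluded. The introduction of \cite{V} abbreviates $(\ast)$ by listing only the cases $\#I=1$ and $\#I=r+1$. The full condition, which is the one used in the body of that paper, is necessary for part (2), see Example \ref{necessary}.

The proof in \cite{V} represents $\omega_A\cup\omega_B$ on a cover by $N+2$ open sets. It simplifies the components with an identity from \cite{CG}, pushes the result forward to $\PP^r\times\PP^n$, refines the cover, and compares with a power of a Chern class. Part (2) is then deduced from these cocycle formulas, the nondegeneracy of the cup product and a case-by-case vanishing theorem. We replace these steps by two observations.
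\begin{itemize}
\item The hypersurface $\cX$ has dimension $N-1$ and is covered by only $N$ of the sets $\{G_a\neq0\}$. On this cover a cochain of top degree is a single differential form. Both the cup product and the top power of a Chern class can be read off in one affine chart. No pushforward has to be computed.
\item Up to the factor $m$, the map $\psi$ is the determinant of a morphism between two vector bundles of rank $N+1$. Part (2) therefore follows from the functoriality of the Koszul complex, without reference to cup products. The vanishing needed for this follows in a few lines by filtering along the projection to $\PP^r$.
\end{itemize}
No result of \cite{V} is used. In particular, we neither use nor reprove the separate statement \cite[Proposition 3.8]{V} that $A\mapsto\omega_A$ is bijective.

Several ingredients are taken from earlier work. Describing residue classes by iterated contractions is the method of \cite{CG}. The bundle $\Sigma$ of Section \ref{section rings} and its Koszul complex are due to Green \cite{Green}, and are used in \cite{Konno} and \cite{V}. Asakura and Saito \cite[\S\S2--3]{AS} use logarithmic subsheaves of $\Sigma$ and filtrations similar to ours, attached to the projection to $\PP^n$. The polynomial $\tilde C$ is a toric Jacobian in the sense of Cox, who relates it to a degree on the ambient variety and uses the generators $F,g_1,\dots,g_N$ that appear below \cite[Proposition 4.1, Theorem 5.1 and Proposition 5.3]{Cox}. Our cover is the pullback of the standard cover of $\PP^{N-1}$ under the logarithmic Gauss map studied by Kapranov \cite{Kap}. Over $\mathbb{C}$, cup product formulas for hypersurfaces in more general toric varieties are due to Mavlyutov \cite[\S3]{Mav}, who builds on notes of Cox and Morrison, and to Villaflor \cite[Theorem 1.4]{Vil}. Like \cite{V}, these papers pass to the ambient variety through the residue sequence.

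\subsection*{Structure}
Section \ref{section setup} fixes the cover and recalls the definition of $\omega_A$. Section \ref{section rings} proves part (2) of Theorem \ref{main}, and Section \ref{section trace} proves parts (1) and (3). Section \ref{section examples} gives two examples, which are not needed for the proof.

\subsection*{Notation}
We write $P=\PP^r\times\PP^n$ and $\cL=\cO(1,m)$. Our sign conventions are those of \cite{V}. The cup product of \v{C}ech cochains of differential forms is
$$(\alpha\cup\beta)_{i_0\dots i_{a+b}}=\alpha_{i_0\dots i_a}\wedge\beta_{i_a\dots i_{a+b}}.$$
A line bundle with local generators $g_i$ has first Chern class $\{d\log(g_j/g_i)\}_{i<j}$. The trace of the top power of this class is the self-intersection number of the line bundle, viewed in $k$.

The vanishing results we use are the following two, which hold over any field (see \cite[Theorem 2.3.2]{Dol} or \cite[Theorem 2.1]{LPS}). For $i>0$,
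\begin{equation}\label{bott}
H^i(\PP^n,\cO(l))=0\ \text{ if } l\geq -n,\qquad H^i(\PP^r,\Omega^a_{\PP^r}(l))=0\ \text{ if } l>0.
\end{equation}

\section{Setup and residue classes}\label{section setup}
\begin{nota}\label{chart}
The sheaf $\Omega_P^N(\sigma)$ is trivial, with generator
$$\eta=\Big(\sum_i(-1)^iY_i\,dY_0\cdots\widehat{dY_i}\cdots dY_r\Big)\wedge\Big(\sum_j(-1)^jX_j\,dX_0\cdots\widehat{dX_j}\cdots dX_n\Big).$$
By \emph{the chart} we mean the open subset $Y_0X_0\neq 0$ of $P$. There we set $Y_0=X_0=1$ and use the coordinates $(t_1,\dots,t_N)=(Y_1,\dots,Y_r,X_1,\dots,X_n)$, so that $\eta=dt_1\wedge\dots\wedge dt_N$. The vector fields $\theta_i=t_i\,\partial/\partial t_i$ extend to all of $P$. Put
$$(g_1,\dots,g_N)=(G_1,\dots,G_r,G_{r+2},\dots,G_{N+1}),\qquad W_i=\{g_i\neq0\}\subset\cX.$$
The differential $dF$ is a well defined section of $(\Omega_P\otimes\cL)|_\cX$, and $dF(\theta_i)=g_i$.
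\end{nota}
The two Euler equations for $F$ read
\begin{equation}\label{euler}
G_0=F-\sum_{i\le r}g_i,\qquad G_{r+1}=mF-\sum_{i>r}g_i.
\end{equation}
As $m$ is invertible, they give equalities of ideals
\begin{equation}\label{ideals}
(G_0,\dots,G_{N+1})=(G_1,\dots,G_{N+1})=(F,g_1,\dots,g_N).
\end{equation}

\begin{lem}\label{no zero}
Condition $(\ast)$ holds if and only if the $G_a$ have no common zero in $P(\bar k)$.
\end{lem}
\begin{proof}
By the Jacobian criterion, $(\ast)$ fails for $I$ and $\Lambda$ exactly when there are $x\in\Lambda(\bar k)$ and a nonzero vector $y$ supported on $I$ such that $F_i(x)=0$ for $i\in I$ and $\sum_iy_i\frac{\partial F_i}{\partial X_j}(x)=0$ for all coordinates $X_j$ of $\Lambda$. Such a pair $(y,x)$ is a common zero of the $G_a$. Conversely, a common zero $(y,x)$ is such a pair, with $I$ the support of $y$ and $\Lambda$ the smallest coordinate subspace containing $x$.
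\end{proof}

We assume $(\ast)$ until the end of Section \ref{section trace}. By \eqref{ideals}, the sets $W_1,\dots,W_N$ cover $\cX$. In particular $dF$ vanishes nowhere on $\cX$, so $\cX$ is smooth. Being an ample divisor, $\cX$ is geometrically connected, and hence integral. It is not a coordinate hyperplane, so identities between differential forms on open subsets of $\cX$ can be checked in the chart.

\subsection{Edge maps}
\begin{constr}
Consider an exact sequence of sheaves
\begin{equation}\label{resolution}
0\to\cF\xrightarrow{\kappa}\cC^0\xrightarrow{\kappa}\cdots\xrightarrow{\kappa}\cC^q\to0.
\end{equation}
Break it into short exact sequences $0\to\cZ^j\to\cC^j\to\cZ^{j+1}\to0$, with $\cZ^0=\cF$ and $\cZ^q=\cC^q$. Let $\partial$ denote their connecting maps, which lift a cocycle and apply the \v{C}ech differential $\check\delta$. The \emph{edge map} of \eqref{resolution} is
$$\varepsilon=(-1)^{q(q+1)/2}\,\partial^q:H^0(\cC^q)\to H^q(\cF).$$
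It is functorial in \eqref{resolution}. With this sign, it is the map $H^0(\cC^q)\to\mathbb{H}^q(\cC^\bullet)\cong H^q(\cF)$ in the conventions of \cite[Remarks 2.2 and 2.3]{LPS}, which \cite{V} follows.
\end{constr}

\begin{lem}\label{edge}
The edge map has the following properties.
\begin{enumerate}
\item Suppose that $q\geq1$ and that $H^i(\cC^j)=0$ whenever $i>0$ and $i+j\geq q-1$. Then $\varepsilon$ induces an isomorphism $H^0(\cC^q)/\kappa H^0(\cC^{q-1})\to H^q(\cF)$.
\item Suppose that on the $i$-th member of an ordered open cover, the sequence \eqref{resolution} has a homotopy $h_i$ with $\kappa h_i+h_i\kappa=1$. Then $\varepsilon(s)$ is represented by the cocycle $\{h_{i_q}\cdots h_{i_0}s\}_{i_0<\dots<i_q}$.
\end{enumerate}
\end{lem}
\begin{proof}
In its long exact sequence, the map $\partial:H^i(\cZ^{q-i})\to H^{i+1}(\cZ^{q-i-1})$ is preceded by $H^i(\cC^{q-i-1})$ and followed by $H^{i+1}(\cC^{q-i-1})$. This gives (1).

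For (2), let $w^j$ be the $j$-cochain $\{h_{i_j}\cdots h_{i_0}s\}$. Moving $\kappa$ to the right and using $\kappa s=0$, we find
$$\kappa h_{i_j}\cdots h_{i_0}s=\sum_{l=0}^j(-1)^{j-l}\,h_{i_j}\cdots\widehat{h_{i_l}}\cdots h_{i_0}s.$$
So $\kappa w^0=s$ and $\kappa w^j=(-1)^j\check\delta w^{j-1}$ for $j\geq1$. As $w^{j-1}$ lifts the cocycle $\kappa w^{j-1}$, this says that $\partial[\kappa w^{j-1}]=(-1)^j[\kappa w^j]$. The signs for $j=1,\dots,q$ multiply to $(-1)^{q(q+1)/2}$.
\end{proof}

\subsection{The residue classes}
Let $p+q=N-1$. Left multiplication by $dF$ gives a complex of sheaves on $\cX$
\begin{equation}\label{dF complex}
0\to\Omega^p_\cX\to(\Omega_P^{p+1}\otimes\cL)|_\cX\to\cdots\to(\Omega_P^{N}\otimes\cL^{q+1})|_\cX\to0.
\end{equation}
On $W_i$, let $h_i=g_i^{-1}\iota_{\theta_i}$, where $\iota$ denotes contraction. When the target is $\Omega^p_\cX$, we follow this by the restriction of forms to $\cX$. The Leibniz rule
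$$\iota_{\theta_i}(dF\wedge\alpha)+dF\wedge\iota_{\theta_i}\alpha=g_i\alpha$$
shows that the $h_i$ are homotopies as in Lemma \ref{edge}(2). In particular, \eqref{dF complex} is exact.

\begin{defn}\label{def omega}
For $A\in S^{q-r,(q+1)m-n-1}$, we put $\omega_A=\varepsilon(A\eta)\in H^q(\cX,\Omega_\cX^p)$, where $\varepsilon$ is the edge map of \eqref{dF complex}.
\end{defn}
This is the definition in \cite[\S3]{V}. There $\cL$ is written as $\cO(\cX)$, so that $A\eta$ becomes $A\eta/F^{q+1}$, and the last term of \eqref{dF complex} is identified with $\Omega_\cX^{N-1}(q\cX)$ by the residue.

\begin{lem}
The class $\omega_A$ is primitive and depends only on the image of $A$ in $J$.
\end{lem}
\begin{proof}
We may assume $q\geq r\geq 1$, since otherwise $A=0$. Primitive cohomology is the kernel of the pushforward to $H^{q+1}(P,\Omega_P^{p+1})$. By its construction (recalled in \cite[\S2.2]{LPS}), the pushforward factors through the map induced by the first arrow of \eqref{dF complex}. That map kills the image of $\partial$, and so kills $\omega_A$.

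If $A=\sum_aH_a\,\partial F/\partial Z_a$ with the $H_a$ bihomogeneous, consider the twisted vector field $\theta=\sum_aH_a\,\partial/\partial Z_a$. Then $A\eta=dF\wedge\iota_\theta\eta$ on $\cX$. So $A\eta$ comes from a global section of the preceding term of \eqref{dF complex}, and $\omega_A=0$.
\end{proof}

\section{Comparing the two Jacobian rings}\label{section rings}
In this section we prove the following statement.
\begin{prop}\label{psi iso}
The map $\psi:J^\rho\to\tilde J^{\rho+\sigma}$ is an isomorphism of one dimensional vector spaces.
\end{prop}

\begin{constr}
Let $V$ be a vector bundle of rank $N+1$ on $P$ with a surjection $s:V\to\cL$. Put $K^j(V)=\wedge^jV^\vee\otimes\cL^j\otimes\Omega_P^N$. Multiplication by $s$ gives the exact Koszul complex
\begin{equation}\label{koszul}
0\to\Omega_P^N\to K^1(V)\to\cdots\to K^{N+1}(V)\to0.
\end{equation}
Contraction identifies $K^N(V)$ with $V\otimes\cL^{-1}\otimes K^{N+1}(V)$, and the last map with $s\otimes1$.

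We apply this to two bundles. The first is
$$\Sigma=\cE/\cO v,\qquad \cE=\bigoplus_{a=0}^{N+1}\cO(\deg Z_a)\,e_a,\qquad v=(mY_0,\dots,mY_r,-X_0,\dots,-X_n),$$
with $s(e_a)=\partial F/\partial Z_a$. This is well defined, because $s(v)=mF-mF=0$. The second is $\cO^{N+1}$ with the map $s\circ u$, where
$$u=(Z_1e_1,\dots,Z_{N+1}e_{N+1}):\cO^{N+1}\to\Sigma.$$
The map $s\circ u=(G_1,\dots,G_{N+1})$ is surjective by Lemma \ref{no zero} and \eqref{ideals}. Hence so is $s$.
\end{constr}

\begin{lem}\label{vanishing}
Let $V$ be $\cO^{N+1}$ or $\Sigma$. Then $H^i(P,K^j(V))=0$ whenever $i,j\geq1$ and $i+j\geq N$.
\end{lem}
\begin{proof}
We use \eqref{bott} and the K\"unneth formula. The bundle $K^j(\cO^{N+1})$ is a sum of copies of $\cO(j-r-1,mj-n-1)$, which has no higher cohomology for $j\geq1$.

As $m$ is invertible, the Euler sequence of $\PP^r$ gives an exact sequence
$$0\to\cO(0,1)^{n+1}\to\Sigma\to \mathrm{pr}_1^*T_{\PP^r}\to0.$$
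So $K^j(\Sigma)$ has a filtration whose graded pieces are sums of the bundles
$$\Omega^a_{\PP^r}(j-r-1)\boxtimes\cO_{\PP^n}\big((m-1)j+a-n-1\big),\qquad 0\le a\le j.$$
The second factor has no higher cohomology, as $(m-1)j\geq1$. This settles the case $i>r$. If $i\le r$, then $j\geq n\geq r+2$, so the first factor has no higher cohomology either.
\end{proof}

\begin{proof}[Proof of Proposition \ref{psi iso}]
Identify $\det\Sigma$ with $\det\cE=\cO(\sigma)$ by $w\mapsto v\wedge w$. Then
$$K^{N+1}(\Sigma)=\cO(\rho),\qquad K^{N+1}(\cO^{N+1})=\cO(\rho+\sigma),\qquad \det u=mZ_0Z_1\cdots Z_{N+1}.$$
Consider the cokernel of $H^0(K^N(V))\to H^0(K^{N+1}(V))$. For $V=\cO^{N+1}$ it is $\tilde J^{\rho+\sigma}$, by \eqref{ideals}. For $V=\Sigma$ it is $J^\rho$. Indeed, both degrees of $\cL^{-1}(\rho)=\cO(n-r-2,Nm-2n-2)$ are nonnegative, so this bundle has no $H^1$, and every global section of $\Sigma\otimes\cL^{-1}(\rho)$ lifts to $\cE\otimes\cL^{-1}(\rho)$.

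The exterior powers of $u^\vee$ form a morphism between the two complexes \eqref{koszul}. It is the identity on $\Omega_P^N$ and multiplication by $\det u$ on the last term. The edge map for $\Sigma$ is therefore the composition
$$J^\rho\xrightarrow{\ m\psi\ }\tilde J^{\rho+\sigma}\longrightarrow H^N(P,\Omega_P^N)\cong k,$$
where the second arrow is the edge map for $\cO^{N+1}$. Both edge maps are isomorphisms, by Lemma \ref{vanishing} and Lemma \ref{edge}(1) with $q=N$ and $\cC^j=K^{j+1}(V)$. Hence $\psi$ is an isomorphism.
\end{proof}

\section{Computing the trace map}\label{section trace}
We begin with part (1) of Theorem \ref{main}.
\begin{lem}\label{ctilde}
There is a polynomial $\tilde C\in S^{\rho+\sigma}$ such that
$$\det(M_{0|i})=(-1)^{r+i}mY_i\tilde C,\qquad\det(M_{0|j+r+1})=(-1)^jX_j\tilde C$$
for $0\le i\le r$ and $0\le j\le n$. It satisfies \eqref{eq ctilde}, and it is the only solution of \eqref{eq ctilde} if $m+1$ is invertible.
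\end{lem}
\begin{proof}
Let $M'$ be the $(N+1)\times(N+2)$ matrix obtained from $M$ by deleting row $0$. Each $G_a$ has bidegree $(1,m)$, so the Euler equations give $M'v=0$ for $v=(mY_0,\dots,mY_r,-X_0,\dots,-X_n)$. By Cramer's rule, the vector $((-1)^b\det M_{0|b})_b$ is either zero or spans the kernel of $M'$ over the fraction field of $S$. In both cases it equals $(-1)^r\tilde Cv$ for a rational function $\tilde C$, which gives the two formulas.

Since $Y_0\tilde C$ and $X_0\tilde C$ are polynomials, so is $\tilde C$. Its bidegree is $(N+1)(1,m)-\sigma=\rho+\sigma$. Substituting the two formulas gives \eqref{eq ctilde}, and uniqueness holds because $S$ is a domain.
\end{proof}

\begin{constr}
Multiplication by $dF$ is an isomorphism $\Omega^{N-1}_\cX\to(\Omega_P^N\otimes\cL)|_\cX$. Let $\nu$ be the generator of $\Omega_\cX^{N-1}\otimes\cL^{-1}(\sigma)$ with $dF\wedge\nu=\eta$. On the cover $W_1,\dots,W_N$, a cochain of degree $N-1$ is a single section over $W_1\cap\dots\cap W_N$, and it is automatically a cocycle. We define
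$$R:\tilde J^{\rho+\sigma}\to H^{N-1}(\cX,\Omega_\cX^{N-1}),\qquad D\mapsto\Big[\frac{D\,\nu}{g_1\cdots g_N}\Big].$$
This is well defined by \eqref{ideals}. A multiple of $F$ gives zero, and a multiple of $g_i$ gives a form which extends to $\bigcap_{j\neq i}W_j$ and is therefore a coboundary.
\end{constr}

The trace formula follows from two identities.
\begin{prop}\label{two identities}
Let $p+q=N-1$, $A\in J^{q-r,(q+1)m-n-1}$ and $B\in J^{p-r,(p+1)m-n-1}$. Then
\begin{enumerate}
\item $\omega_A\cup\omega_B=R(\psi(AB))$,
\item $R(\tilde C)=(-1)^{r+1}m\,c_1(\cL|_\cX)^{N-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We compare cocycles in the chart. Write $f_i=\partial F/\partial t_i$, so that $g_i=t_if_i$ and $h_i=f_i^{-1}\iota_{\partial/\partial t_i}$.

For (1), Lemma \ref{edge}(2) shows that $\omega_A\cup\omega_B$ is represented by
\begin{align*}
(h_{q+1}\cdots h_1A\eta)\wedge(h_N\cdots h_{q+1}B\eta)
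&=\frac{A\,dt_{q+2}\cdots dt_N}{f_1\cdots f_{q+1}}\wedge\frac{(-1)^{q(p+1)}B\,dt_1\cdots dt_q}{f_{q+1}\cdots f_N}\\
&=\frac{AB}{f_1\cdots f_N}\cdot\frac{(-1)^q\,dt_1\cdots\widehat{dt_{q+1}}\cdots dt_N}{f_{q+1}}.
\end{align*}
The last factor is $\nu$, because multiplying it on the left by $dF$ gives $\eta$. So the cocycle is $AB\,t_1\cdots t_N\,\nu/(g_1\cdots g_N)$, which represents $R(\psi(AB))$.

For (2), we have $\tilde C=\det(M_{0|r+1})$ in the chart. Add $Y_i$ times column $i$ to column $0$, for $1\le i\le r$. By the Euler equation in $Y$, the rows become
$$\Big(G,\frac{\partial G}{\partial t_1},\dots,\frac{\partial G}{\partial t_N}\Big),\qquad G=g_1,\dots,g_r,G_{r+1},g_{r+1},\dots,g_N.$$
By \eqref{euler}, row operations replace $G_{r+1}$ by $mF$. Moving this row to the top contributes the sign $(-1)^r$. Now expand along column $0$ and use that $F=0$ on $\cX$. This gives
$$\tilde C\,\eta=(-1)^{r+1}m\;dF\wedge\sum_{i=1}^N(-1)^{i-1}g_i\,dg_1\cdots\widehat{dg_i}\cdots dg_N.$$
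By the definition of $\nu$, it follows that
\begin{align*}
\frac{\tilde C\,\nu}{g_1\cdots g_N}&=(-1)^{r+1}m\sum_{i=1}^N(-1)^{i-1}\frac{dg_1}{g_1}\wedge\cdots\wedge\widehat{\frac{dg_i}{g_i}}\wedge\cdots\wedge\frac{dg_N}{g_N}\\
&=(-1)^{r+1}m\;d\log\frac{g_2}{g_1}\wedge\dots\wedge d\log\frac{g_N}{g_{N-1}}.
\end{align*}
The last wedge product represents $c_1(\cL|_\cX)^{N-1}$.
\end{proof}

\begin{theorem}\label{trace}
Let $A$ and $B$ be as in Proposition \ref{two identities}, and let $C=\psi^{-1}(\tilde C)$. If $AB=\lambda C$ in $J^\rho$ with $\lambda\in k$, then
$$\Tr(\omega_A\cup\omega_B)=(-1)^{r+1}m^{n+1}\binom{n+r}{r}\lambda.$$
\end{theorem}
\begin{proof}
We have $\psi(AB)=\lambda\tilde C$, so Proposition \ref{two identities} gives
$$\omega_A\cup\omega_B=(-1)^{r+1}m\lambda\,c_1(\cL|_\cX)^{N-1}.$$
The trace of $c_1(\cL|_\cX)^{N-1}$ is the intersection number $(\cL^{N-1}\cdot\cX)=(\cL^N)=\binom{n+r}{r}m^n$.
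\end{proof}

This completes the proof of Theorem \ref{main}. The same tools also tell us when $C$ generates $J^\rho$, so that $\lambda$ exists for all $A$ and $B$.

\begin{cor}\label{generator}
The map $\tau=\Tr\circ R\circ\psi:J^\rho\to k$ is an isomorphism, and $\tau(AB)=\Tr(\omega_A\cup\omega_B)$. The element $C$ is nonzero if and only if $\binom{n+r}{r}\neq0$ in $k$.
\end{cor}
\begin{proof}
Consider the Koszul complex of $g_1,\dots,g_N$ on $\cX$, with terms $\wedge^j(k^N)\otimes\Omega_\cX^{N-1}\otimes\cL^j$ for $0\le j\le N$. On $W_i$ it has the homotopy given by $g_i^{-1}$ times contraction with the $i$-th dual basis vector. By Lemma \ref{edge}(2), its edge map sends $D\nu$ to $R(D)$. For $j\geq1$, the sequence
$$0\to\Omega_P^N\otimes\cL^j\to\Omega_P^N\otimes\cL^{j+1}\to\Omega_\cX^{N-1}\otimes\cL^j\to0$$
shows that the last sheaf has no higher cohomology and that its global sections lift to $P$. So $R$ is surjective by Lemma \ref{edge}(1). As $\Tr$ is an isomorphism, Proposition \ref{psi iso} shows that $\tau$ is one too. Proposition \ref{two identities} gives the formula for $\tau(AB)$, and also $\tau(C)=(-1)^{r+1}m^{n+1}\binom{n+r}{r}$.
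\end{proof}

\section{Examples: generalized Fermat hypersurfaces}\label{section examples}
The first example is a check on the sign in Theorem \ref{trace}, and follows the computation in \cite[\S6]{V}. The second shows that $(\ast)$ cannot be weakened.

\begin{exa}
Let $r=1$, $F_0=\sum_ja_jX_j^m$ and $F_1=\sum_jb_jX_j^m$, where $a_j,b_j\in k^*$ and all $\Delta_j=\prod_{i\neq j}(a_ib_j-a_jb_i)$ are nonzero. Then $(\ast)$ holds. Put
$$L_j=a_jY_0+b_jY_1,\qquad x=X_0\cdots X_n,\qquad E_j=(Y_0/b_j)^{n-2}X_j^m\,x^{m-2}\in J^\rho.$$
Expanding $\det(M_{0|1})=mY_1\tilde C$ gives
$$\tilde C=-m^{2n+1}x^{m-1}\sum_ja_jb_jX_j^m\prod_{i\neq j}L_i.$$
In $\tilde J$ the $j$-th term can be computed modulo $L_j$, which yields $C=m^{2n+1}\sum_j\Delta_jE_j$. For $j\neq l$, write $\Pi=\prod_{i\neq j,l}L_i$ as $Y_0\Pi_0+Y_1\Pi_1$, with $\Pi_0$ and $\Pi_1$ binary forms of degree $n-2$. In $J^\rho$ we have
$$0=(F_1\Pi_0-F_0\Pi_1)\,x^{m-2}=\sum_i\Pi(b_i,-a_i)E_i=\frac{\Delta_jE_j-\Delta_lE_l}{a_lb_j-a_jb_l}.$$
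Hence $C=(n+1)m^{2n+1}\Delta_jE_j$ for each $j$. Suppose that $n+1\neq 0$ in $k$. Then $\tau(E_j)=m^{-n}\Delta_j^{-1}$. If $n$ and $m$ are even, $E_j$ is a square in $J$, and we recover the forms $\langle\Delta_j\rangle$ that occur in \cite[Theorem 2]{V}.
\end{exa}

\begin{exa}\label{necessary}
Suppose that $X$ is a smooth complete intersection for which $(\ast)$ fails. By Lemma \ref{no zero}, the $G_a$ have a common zero, and some coordinate vanishes there because $X$ is smooth. Evaluation at this point is a nonzero linear map $\tilde J^{\rho+\sigma}\to\bar k$ which kills the image of $\psi$. So $\psi$ is not surjective.

For instance, let $k=\mathbb{Q}$, $(c_0,\dots,c_4)=(1,-1,2,3,4)$ and $F_i=\sum_{j=0}^4c_j^{\,i}X_j^3$ for $i=0,1,2$. The entries and the $3\times3$ minors of the matrix $(c_j^{\,i})$ are nonzero. So the condition in $(\ast)$ holds on every coordinate subspace when $\#I=1$ or $\#I=3$. Nevertheless, $((1:0:-1),(1:-1:0:0:0))$ is a common zero of the $G_a$.
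\end{exa}

\end{document}
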